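\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The sharp range of H\"older regularity]{The sharp range of H\"older regularity for non-variational porous media type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents $m,p>0$ for which non-negative viscosity solutions of $\p_tu=u^ma_{ij}\p_{ij}u+b|Du|^p$, with measurable uniformly elliptic coefficients, satisfy an interior H\"older estimate. In dimension $n\geq2$ this happens exactly when $p<1$, or $p>2$, or $p=2$ and $m\geq1$. For $p=2$ and $m<1$ the modulus of continuity is logarithmic, and for $1\leq p<2$ there is none. We also classify the exponents for positive solutions and for $n=1$. This answers a question of Chang-Lara and Santos, who treated $(m,p)=(1,2)$. For $p=2$ the power $u^m$ can be replaced by any non-negative, non-decreasing Lipschitz function of $u$.
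\end{abstract}

\maketitle

\section{Introduction}

Let $m,p>0$. We study continuous functions $u\geq0$ that solve
\begin{equation}\label{eq:main}
\p_tu=u^m\sum_{i,j=1}^na_{ij}\p_{ij}u+b|Du|^p\quad\text{in } B_1\times(-1,0].
\end{equation}
The coefficients depend on $(x,t)$, and we only assume that $b$ and the eigenvalues of the symmetric matrix $(a_{ij})$ lie in an interval $[\lambda,\Lambda]\subset(0,\infty)$. We say that \emph{the H\"older estimate holds} for a class of solutions if for every $[\lambda,\Lambda]$ there are $\alpha\in(0,1)$ and $C>0$, depending only on $n,m,p,\lambda,\Lambda$, such that
\[
\|u\|_{C^\alpha(B_{1/2}\times(-1/2,0])}\leq C
\]
for all solutions in the class with values in $[0,1]$.

Chang-Lara and Santos \cite{CLS} proved this estimate for $(m,p)=(1,2)$; their term $b_{ij}\p_iu\p_ju$ is of the form $b|Du|^2$. In \cite[Section 6]{CLS} they raised the problem of extending it to other exponents. They pointed out that for any other pair the scaling is compatible with at most one H\"older exponent, and suggested that a perturbative argument might work for $m>1$ and $p$ slightly below $2$.

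A heuristic computation shows what to expect. Suppose that $u$ vanishes in a ball of radius $\rho$ and is of order one around it. The gradient term closes this hole in a time $\rho^p$, during which the diffusion acts over a distance $\rho^{p/2}$. If $p<2$, the hole is very small at that scale, and for $n\geq2$ it may have almost no influence on the solution. For $p<1$, however, small slopes travel arbitrarily fast and holes do not persist. Our main result gives the full answer.

\begin{theorem}\label{thm:main}
Let $m,p>0$. If $n=1$, the H\"older estimate always holds for viscosity solutions of \eqref{eq:main}. If $n\geq2$, then:
\begin{enumerate}
\item[(a)] It holds for viscosity solutions if and only if
\[
p<1,\qquad\text{or}\qquad p>2,\qquad\text{or}\qquad p=2\text{ and }m\geq1.
\]
\item[(b)] It holds for positive viscosity solutions if and only if $p<1$, or $p\geq2$, or $m<1$.
\item[(c)] If $p=2$ and $m<1$, viscosity solutions with values in $[0,1]$ satisfy
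\[
|u(z)-u(z')|\leq C\bigl(\log(2+|z-z'|^{-1})\bigr)^{-\kappa}\quad\text{for }z,z'\in B_{1/2}\times(-1/2,0],
\]
where $C,\kappa>0$ depend only on $n,m,\lambda,\Lambda$. This is optimal up to the value of $\kappa$.
\item[(d)] In all other cases in which the estimate in {\rm(a)} or {\rm(b)} fails, it also fails with any other modulus of continuity.
\end{enumerate}
\end{theorem}

In particular, there is no estimate in the perturbative range suggested in \cite{CLS}, even for positive classical solutions. The coefficients in our counterexamples can be taken arbitrarily close to constants. For $p=2$ we prove more: $u^m$ may be replaced by any non-decreasing Lipschitz function $A(u)\geq0$, such as $e^{-1/u}$ or $(u-\frac12)_+$, and a bounded source term is allowed (Theorem \ref{thm:lip}). The estimate fails as soon as $A(0)=0$ and $A(s)/s\to\infty$ as $s\to0^+$ (Theorem \ref{thm:ex}).

The pair $(m,p)=(1,2)$ corresponds to the pressure in the porous medium equation. Its H\"older continuity goes back to Caffarelli and Friedman \cite{CF80}, and the theory in divergence form rests on intrinsic scaling \cite{DiB}. Viscosity solutions were studied by Caffarelli and V\'azquez \cite{CV}, and by Br\"andle and V\'azquez \cite{BV} for $\p_tu=A(u)\Delta u+|Du|^2$. For the Cauchy problem for this equation with small $A$, B\'enilan and Maliki \cite{BM} estimated the modulus of continuity. When the gradient term is absent or has the opposite sign, Bertsch, Dal Passo and Ughi \cite{BDU} found discontinuous solutions.

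For measurable coefficients in non-divergence form, the basic tool is the theory of Krylov and Safonov \cite{KS}. The range $p>2$ in Theorem \ref{thm:main} is known: it is contained in the work of Cardaliaguet and Silvestre \cite{CS} on superquadratic Hamilton--Jacobi equations, which followed \cite{CC}. Apart from that range and \cite{CLS}, we know of no earlier treatment of \eqref{eq:main} with measurable coefficients. Other degenerate structures are considered by Yun \cite{Yun}, for $\p_tu=u^\gamma F(D^2u,x,t)$, and by Arya and Julin \cite{AJ}, for equations of $p$-Laplace type.

Our measure estimates use two ideas from \cite{CLS}, which builds on Mooney \cite{Moo}. The gradient term restricts where a test function can touch the solution, and information obtained at different scales can be added up by a covering argument. We replace the paraboloids of \cite{CLS} by self-similar profiles, whose first contact always falls where the equation is uniformly parabolic. When the diffusion is much weaker than the gradient term, an alternative in measure no longer reduces the oscillation. There we compare backward and forward in time, in the spirit of \cite{CS}. For $p\leq2$ the forward barrier has to start from a ball rather than a point, and the measure estimate supplies that ball.

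Section \ref{sec:pre} contains the definitions and states the results that make up Theorem \ref{thm:main}. We prove the measure estimates in Section \ref{sec:below} and the improvements of oscillation in Section \ref{sec:osc}. The counterexamples are in Section \ref{sec:ex}. Section \ref{sec:pf} completes the proof, and Section \ref{sec:fin} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $z=(x,t)$, $z_i=(x_i,t_i)$ and $s_+=\max(s,0)$. The cylinder adapted to a diffusion of size $a>0$ is
\[
Q_r^a(z_0):=B_r(x_0)\times(t_0-r^2/a,t_0].
\]
We omit $a$ when $a=1$ and $z_0$ when $z_0=0$. The Pucci operators $\cM^+_{\lambda,\Lambda}(X)$ and $\cM^-_{\lambda,\Lambda}(X)$ are the supremum and infimum of $\ba:X=\sum a_{ij}X_{ij}$ over $\lambda I\leq\ba\leq\Lambda I$. We usually write just $\cM^\pm$.

We assume without loss of generality that $\lambda\leq1\leq\Lambda$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$, and on $m,p$ when these are present. Unless stated otherwise, $c$ and $C$ are positive universal constants.

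\subsection{Viscosity solutions}

Given a continuous $A:\R\to[0,\infty)$ and $K\geq0$, we consider
\begin{align}
\p_tu&\geq A(u)\cM^-(D^2u)+\lambda|Du|^p-K,\label{eq:super}\\
\p_tu&\leq A(u)\cM^+(D^2u)+\Lambda|Du|^p+K.\label{eq:sub}
\end{align}
A continuous $u$ satisfies \eqref{eq:super} in the viscosity sense if every $\varphi\in C^{2,1}$ with $\varphi(z_0)=u(z_0)$ and $\varphi\leq u$ in some $Q_r(z_0)$ satisfies \eqref{eq:super} at $z_0$. The definition for \eqref{eq:sub} is symmetric. It is standard that testing only at interior times, over full neighborhoods, gives the same notion.

We denote by $\cS(A,p,K)$ the set of continuous $u:Q_1\to[0,1]$ that satisfy both inequalities. A viscosity solution of \eqref{eq:main} with values in $[0,1]$ means an element of $\cS_{m,p}:=\cS(s_+^m,p,0)$.

We only use comparison with smooth barriers. Suppose that $\varphi<u$ on the parabolic boundary of a compact cylinder, and that $\varphi$ is a \emph{strict sub-solution}, meaning that it violates \eqref{eq:super} wherever $0\leq\varphi\leq1$. Then $\varphi<u$ in the cylinder, since there can be no first contact. Strict super-solutions are used in the same way.

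\begin{remark}
The test functions in \cite{CLS} have their own free boundaries. When $A(0)=0$, our proof of Theorem \ref{thm:lip} tests $u$ at its zeros only from below, and only by smooth $\varphi$ with $D\varphi\neq0$. Then $\varphi_+$ is a test function in the sense of \cite{CLS}, so the theorem applies to the solutions considered there.
\end{remark}

\begin{remark}[Scaling]\label{rem:scaling}
The function $(u(x_0+rx,t_0+Tt)-\mu)/\omega$ satisfies \eqref{eq:super}--\eqref{eq:sub} with $A(s)$ replaced by $Tr^{-2}A(\mu+\omega s)$, the gradient terms multiplied by $T\omega^{p-1}r^{-p}$, and $K$ replaced by $KT/\omega$. Taking $r=\frac12$, $T=\frac14$, $\omega=1$ and $\mu=0$ shows that, for our interior estimates, it suffices to bound $\osc_{Q_r}u$ over cylinders centered at the origin.
\end{remark}

\subsection{The uniformly parabolic regime}

We use the weak Harnack inequality \cite{KS,Wan,IS} in the following form. For $\tau\in(0,\frac18]$ there are $C,\varsigma>0$, depending on $n,\lambda,\Lambda,\tau$, such that every continuous $w\geq0$ with $\p_tw\geq\cM^-(D^2w)$ in $Q_1$ satisfies
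\begin{equation}\label{eq:wh}
\bigl|\{w\geq s\}\cap(B_{1/2}\times(-\tfrac14,-2\tau^2])\bigr|\leq C\Bigl(s^{-1}\inf_{Q_\tau}w\Bigr)^\varsigma\quad\text{for all }s>0.
\end{equation}
We also use the Krylov--Safonov estimate. If $v:Q_1\to[0,1]$ is continuous and
\[
\cM^-(D^2v)-B(1+|Dv|^2)\leq\p_tv\leq\cM^+(D^2v)+B(1+|Dv|^2),
\]
then, with $C,\alpha_0>0$ depending on $n,\lambda,\Lambda,B$,
\begin{equation}\label{eq:ks}
\osc_{Q_r}v\leq Cr^{\alpha_0}\quad\text{for }0<r\leq1.
\end{equation}
The quadratic terms are handled by the usual exponential substitution, which also appears in the next proof.

\begin{lemma}\label{lem:band}
Let $L\geq1$ and $\tau\in(0,\frac18]$. There are $C,\varsigma>0$, depending only on $n,\lambda,\Lambda,L,\tau$, with the following property. Assume that $a/L\leq A\leq La$ on $[h,h+d]$, and set
\[
Q:=Q^a_r(z_0),\qquad Q^+:=Q^a_{\tau r}(z_0),\qquad Q^-:=Q^a_{r/2}(z_0)\cap\{t\leq t_0-2\tau^2r^2/a\}.
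\]
\begin{enumerate}
\item[(i)] If $u\geq h$ and $\p_tu\geq A(u)\cM^-(D^2u)-K$ in $Q$, then
\[
|\{u\geq h+d\}\cap Q^-|\leq C\Bigl(\frac{\inf_{Q^+}u-h+Kr^2/a}{d}\Bigr)^\varsigma|Q|.
\]
\item[(ii)] If $u\leq h+d$ and $\p_tu\leq A(u)\cM^+(D^2u)+\Lambda|Du|^2+K$ in $Q$, and $\Lambda d\leq La$, then
\[
|\{u\leq h\}\cap Q^-|\leq C\Bigl(\frac{h+d-\sup_{Q^+}u+Kr^2/a}{d}\Bigr)^\varsigma|Q|.
\]
\end{enumerate}
\end{lemma}

Note that $Q^-$ omits only a fraction $8\tau^2$ of $Q^a_{r/2}(z_0)$.

\begin{proof}
Let $v=\min(1,(u-h)/d)$ in case (i) and $v=\min(1,(h+d-u)/d)$ in case (ii). After rescaling $Q$ to $Q_1$, in both cases
\[
\p_tv\geq\cM^-_{\lambda/L,L\Lambda}(D^2v)-L|Dv|^2-K',\qquad K':=Kr^2/(ad).
\]
This follows from the equation where $v<1$, and is automatic where $v$ attains its maximum value $1$. With $N=L^2/\lambda$, the function $w=(1-e^{-Nv})/N+K'(t+1)$ is non-negative and satisfies $\p_tw\geq\cM^-_{\lambda/L,L\Lambda}(D^2w)$. Since $w\leq v+K'$, the claims follow from \eqref{eq:wh} with $s=(1-e^{-N})/N$.
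\end{proof}

\begin{corollary}\label{cor:contact}
Given $L\geq1$ there are $\delta,c\in(0,1)$, depending only on $n,\lambda,\Lambda,L$, such that the following holds. Let $\p_tu\geq A(u)\cM^-(D^2u)-K$ in $Q^*=Q^a_\rho(z^*)$, let $\ell=u(z^*)$, and assume that $a/L\leq A\leq La$ on $[\ell-d,\ell+d]$. If $K\rho^2/a\leq\delta d$, then
\[
u\geq\ell-\delta d\ \text{ in }Q^*\qquad\Rightarrow\qquad|\{u<\ell+d\}\cap Q^*|\geq c|Q^*|.
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:band}(i) on $[\ell-\delta d,\ell+d]$ with $\tau=\frac18$. For small $\delta$, the set $\{u\geq\ell+d\}$ covers at most half of $Q^-$.
\end{proof}

\subsection{Main results and overview of the strategy}

The positive result for $p=2$ is the following.

\begin{theorem}\label{thm:lip}
Let $A:[0,1]\to[0,\Lambda]$ be non-decreasing, with Lipschitz constant at most $\Lambda$, and let $K\leq\Lambda$. Then every $u\in\cS(A,2,K)$ satisfies $\|u\|_{C^\alpha(B_{1/2}\times(-1/2,0])}\leq C$, where $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$.
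\end{theorem}

The negative results come from a single construction.

\begin{theorem}\label{thm:ex}
Let $n\geq2$, $\lambda<1<\Lambda$, $A(0)=0$, and $A>0$ on $(0,1]$. In each case below there are $r_0>0$ and a continuous $u:B_{r_0}\times(-r_0^2,0)\to[0,1]$ that satisfies \eqref{eq:super}--\eqref{eq:sub} with $K=0$, vanishes on $\{x=0\}$, and has the stated properties.
\begin{enumerate}
\item[(a)] Let $1\leq p<2$. Then $u(x(t),t)\geq\frac12$ at points $x(t)$ that tend to $0$ as $t\to0^-$. If $A(s)=s^m$ with $m\geq1$, then for each $t_1<0$ the function $u$ is a uniform limit on $B_{r_0}\times(-r_0^2,t_1]$ of classical solutions with values in $(0,1]$.
\item[(b)] Let $p=2$ and $A(s)/s\to\infty$ as $s\to0^+$. Then $u$ extends continuously to $t=0$, and $r^{-\alpha}u(re_1,0)\to\infty$ as $r\to0^+$ for every $\alpha>0$. If $A(s)=s^m$ with $m<1$, one can have $u(re_1,0)=|\log r|^{-\kappa'}$ for some $\kappa'>0$.
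\end{enumerate}
\end{theorem}

The estimates follow by iterating three lemmas, proved in Section \ref{sec:osc}. We call $A:\R\to[0,\infty)$ \emph{admissible} if
\[
0\leq A(s')-A(s)\leq s'-s\qquad\text{for all }s\leq s'.
\]
This property is preserved when $A(s)$ is replaced by $A(\mu+\omega s)/\omega$. So the class of equations is scale invariant, although a single equation need not be.

\begin{lemma}[Lipschitz degeneracy]\label{lem:osc1}
There are universal $\theta,\rho\in(0,\frac12]$ such that, if $A$ is admissible with $A(1)\leq2$ and $u\in\cS(A,2,\theta)$, then $\osc_{Q_\rho}u\leq1-\theta$.
\end{lemma}

\begin{lemma}[The case $p=2$, $m<1$]\label{lem:osc2}
Let $m<1$. There are universal $\tau,c\in(0,\frac12]$ and $N\geq1$ such that, if $u\in\cS_{m,2}$ and $u\leq\omega$ for some $\omega\in(0,1]$, then
\[
u\leq\omega(1-c\omega^N)\ \text{ in }Q_{\tau\omega}\qquad\text{or}\qquad u\geq\omega/8\ \text{ in }Q_{\tau\omega}.
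\]
\end{lemma}

For $p<1$ we use the scaling that preserves \eqref{eq:main}. Set
\[
\gamma:=\frac{2-p}{m+1-p}>0,\qquad\beta:=2-m\gamma=p+(1-p)\gamma\in(0,2),
\]
and $P_r(z_0):=B_r(x_0)\times(t_0-r^\beta,t_0]$. The map $u\mapsto r^{-\gamma}u(rx,r^\beta t)$ preserves both inequalities.

\begin{lemma}[The case $p<1$]\label{lem:osc3}
Let $p<1$. There are universal $\theta,\rho\in(0,1)$ such that every $u\in\cS_{m,p}$ satisfies
\[
u\leq2^{-\gamma}\ \text{ in }P_{1/2}\qquad\text{or}\qquad u\geq\theta\ \text{ in }Q_\rho.
\]
\end{lemma}

The first alternative gives decay of the exact order $\gamma$, which need not be small. This is the difficulty pointed out in \cite{CLS}.

\section{Improvement from below}\label{sec:below}

\subsection{Vertices and contact points}\label{sec:scheme}

For fixed $\beta,a>0$ let
\[
C_R(y,s):=B_R(y)\times(s-R^\beta/a,s+R^\beta/a).
\]
Let $E,V$ be bounded measurable sets, and suppose that each $z\in V$ has a radius $R$ with $|E\cap C_R(z)|\geq\eta_0|C_R(z)|$. Vitali's covering lemma gives
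\begin{equation}\label{eq:vitali}
|E|\geq c(n,\beta)\,\eta_0|V|.
\end{equation}

The three proofs below share one scheme. We have a continuous $u\geq0$ in $Q_1$, a cylinder $Q\subset Q_1$, the set $E=\{u<k\}\cap Q$, a point $z_1$, and a set $V$ of \emph{vertices} in the interior of $Q\cap\{t<t_1\}$. To each $(y,s)\in V$ we attach a function $\varphi$, smooth for $s<t\leq t_1$, such that:
\begin{itemize}
\item $\sup\varphi<k$ and $\varphi(z_1)>u(z_1)$;
\item the sets $\{\varphi(\cdot,t)\geq0\}$ stay in a compact subset of $B_1$ and shrink to $y$ as $t\to s^+$.
\end{itemize}
If $u(y,s)<k$, then $E$ contains $C_R(y,s)$ for small $R$. Otherwise $\varphi<u$ for $t$ close to $s$. Hence there is a \emph{first contact point} $z^*=(x^*,t^*)$, with $s<t^*\leq t_1$, such that
\[
\varphi\leq u\ \text{ in }B_1\times(s,t^*],\qquad\varphi(z^*)=u(z^*)=:\ell.
\]
We write $T^*:=t^*-s$. To apply \eqref{eq:vitali} we only need to treat these vertices, and we do so by using Corollary \ref{cor:contact} at $z^*$.

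\subsection{Lipschitz degeneracy}

\begin{lemma}[Measure estimate]\label{lem:me1}
There is a universal $\eta\in(0,1)$ such that the following holds. Let $A$ be admissible and let $u:Q_1\to[0,1]$ satisfy \eqref{eq:super} with $p=2$. Let $k\leq1$, $a:=A(k)>0$, $Q:=Q^a_r(z_0)\subset Q_{3/4}$ and $Kr^2\leq a^2$. Then
\[
|\{u<k\}\cap Q|\leq\eta|Q|\qquad\Rightarrow\qquad u\geq k-a/4\ \text{ in }Q^a_{r/2}(z_0).
\]
\end{lemma}

\begin{proof}
Suppose that $u(z_1)<k-a/4$ at some $z_1\in Q^a_{r/2}(z_0)$. Let $T=\sigma r^2/a$, where $\sigma\leq1/64$ is a universal constant chosen below. Then $T\leq\sigma$ and $KT\leq a/8$. Take
\[
V=\{t_1-T<s<t_1-T/2,\ |y-x_1|^2<\lambda aT/16\},\qquad
\varphi=k-\frac a8-\frac{|x-y|^2}{\lambda(t-s)}.
\]
We have $\varphi(z_1)>k-a/4$, and $\varphi<0$ for $|x-y|\geq\frac18$. So the scheme applies.

At a first contact point set $q=|x^*-y|^2/(\lambda T^*)$, so that $\ell=k-a/8-q$. Inequality \eqref{eq:super} reads
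\[
\frac q{T^*}\geq-\frac{2n\Lambda}{\lambda T^*}A(\ell)+\frac{4q}{T^*}-K.
\]
Therefore $q\leq C_0A(\ell)+a/8$, with $C_0=n\Lambda/\lambda$. The monotonicity of $A$ gives $q\leq(1+C_0)a$. The Lipschitz bound gives
\[
a\leq A(\ell)+a/8+q\leq(1+C_0)A(\ell)+a/4.
\]
Let $L=8(1+C_0)$ and $d=a/L$. Then $A(\ell)\geq6d$ and $\ell+d\leq k$. Hence $a/L\leq A\leq a$ on $[\ell-d,\ell+d]$.

Let $Q^*=Q^a_\rho(z^*)$ with $\rho=\vartheta\sqrt{aT^*}$ and $\vartheta\leq\frac12$. Its height is $\vartheta^2T^*$, and
\[
Q^*\subset B_R(y)\times(s,t^*],\qquad R:=C_1\sqrt{aT^*}\leq C_1\sqrt\sigma\,r,
\]
for a universal $C_1\geq1$ independent of $\sigma$. We fix $\sigma$ so small that this forces $Q^*\subset Q$. We have $K\rho^2/a\leq\vartheta^2a$, and in $Q^*$
\[
u\geq\varphi\geq k-\frac a8-\frac{(\sqrt q+\vartheta\sqrt{a/\lambda})^2}{1-\vartheta^2}\geq\ell-C\vartheta a.
\]
For a small universal $\vartheta$, Corollary \ref{cor:contact} gives $|E\cap Q^*|\geq c|Q^*|$. Thus $E$ has density at least $c$ in $C_R(y,s)$, taken with exponent $2$ and parameter $a$. By \eqref{eq:vitali}, $|E|\geq c|V|\geq c'|Q|$. The lemma follows with $\eta=c'/2$.
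\end{proof}

\subsection{A weak gradient term}

\begin{lemma}\label{lem:me2}
Let $m<1$. There are universal $\tau\in(0,\frac18]$ and $c,N>0$ such that the following holds. If $\e\in(0,1]$ and $u:Q_1\to[0,1]$ satisfies $\p_tu\geq u^m\cM^-(D^2u)+\lambda\e|Du|^2$, then
\[
\inf_{Q_\tau}u<\tfrac18\qquad\Rightarrow\qquad\bigl|\{u<\tfrac34\}\cap(B_{1/2}\times(-\tfrac14,-2\tau^2])\bigr|\geq c\e^N.
\]
\end{lemma}

\begin{proof}
Let $t_1=-3\tau^2$. The function $\frac14-32|x|^2-65n\Lambda(t-t_1)$ is a strict sub-solution in $B_{1/8}\times(t_1,0]$ and is negative on the lateral boundary. It exceeds $\frac18$ in $Q_\tau$ if $\tau$ is small. By comparison, there is $x_1\in\overline B_{1/8}$ with $u(z_1)\leq\frac14$.

We apply the scheme with $k=\frac34$, $Q=B_{1/2}\times(-\frac14,-2\tau^2]$, $T=1/128$, and
\[
V=\{t_1-T<s<t_1-T/2,\ |y-x_1|^2<\lambda\e T/8\},\qquad
\varphi=\frac12-\frac{|x-y|^2}{\lambda\e(t-s)}.
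\]
At a first contact point let $q=\frac12-\ell$. The computation in the previous proof gives $\e q\leq C_0\ell^m$. Hence $\ell\geq c\e^{1/m}$.

Take $d=\ell/2$, $a=\ell^m$, $L=2$, and $Q^*=Q^a_\rho(z^*)$ with $\rho=\vartheta\ell\sqrt{\e T^*}$. The height of $Q^*$ is at most $\vartheta^2\ell T^*$, so
\[
\varphi\geq\frac12-\frac{(\sqrt q+\vartheta\ell/\sqrt\lambda)^2}{1-\vartheta^2\ell}\geq\ell-C\vartheta\ell\quad\text{in }Q^*.
\]
For a small universal $\vartheta$ we get $\varphi>0$ in $Q^*$. Hence $Q^*\subset Q\cap C_{\sqrt{T^*}}(y,s)$, the latter taken with exponent $2$ and parameter $1$. By Corollary \ref{cor:contact}, $E$ has density at least $c(\ell\sqrt\e)^{n+2}$ in $C_{\sqrt{T^*}}(y,s)$. Since $|V|=c\e^{n/2}$, the claim follows from \eqref{eq:vitali}.
\end{proof}

\subsection{A sublinear gradient term}

\begin{lemma}\label{lem:me3}
Let $p<1$. There are universal $\eta,\theta>0$ such that, if $u:Q_1\to[0,\infty)$ satisfies $\p_tu\geq u^m\cM^-(D^2u)+\lambda|Du|^p$, then
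\[
|\{u<1\}\cap Q_1|\leq\eta|Q_1|\qquad\Rightarrow\qquad u(\cdot,0)\geq\theta\ \text{ in }B_{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\frac34\e8^{-\gamma}$, with $\e\leq\frac12$ chosen below. Suppose that $u(x_1,0)<\theta$ for some $x_1\in B_{1/2}$. We apply the scheme with $k=1$, $Q=Q_1$, and
\[
V=B_{1/16}(x_1)\times(-4^{-\beta},-8^{-\beta}),\qquad\varphi=\e R^\gamma(1-\xi^2),
\]
where $R=(t-s)^{1/\beta}$ and $\xi=|x-y|/R$. At $z_1=(x_1,0)$ we have $\frac18<R<\frac14$ and $\xi<\frac12$, so $\varphi(z_1)>\theta$.

Note that $\gamma-\beta=(m+1)\gamma-2=p(\gamma-1)$. Thus, where $\xi\leq1$,
\[
\p_t\varphi-\varphi^m\cM^-(D^2\varphi)\leq C\e R^{\gamma-\beta},\qquad|D\varphi|^p=(2\e\xi)^pR^{\gamma-\beta}.
\]
At a first contact point this gives $\lambda(2\e\xi)^p\leq C\e$. Since $p<1$, we can fix a universal $\e$ that forces $\xi\leq\frac12$. Then $\frac34\e R_*^\gamma\leq\ell\leq\e R_*^\gamma$, where $R_*^\beta=T^*$.

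Take $d=\ell/2$, $a=\ell^m$, $L=2^m$ and $Q^*=Q^a_{\vartheta R_*}(z^*)$. The height of $Q^*$ is comparable to $\vartheta^2T^*$. So, for a small universal $\vartheta$, we have $\varphi\geq\ell-C\vartheta\ell>0$ in $Q^*$, and Corollary \ref{cor:contact} applies. As $\ell+d<1$, the set $E$ has density at least $c$ in $C_{R_*}(y,s)$, taken with exponent $\beta$ and parameter $1$. By \eqref{eq:vitali}, $|E|\geq c$, which proves the lemma.
\end{proof}

\section{Improvement of oscillation}\label{sec:osc}

To pass from one large value of $u$ to a ball of large values, we first move to a point where $u$ is almost maximal. A selection of this kind is familiar from the proof of the Harnack inequality \cite{KS}.

\begin{lemma}\label{lem:peak}
Let $R\leq1$ and let $u:\overline{Q_R(z_0)}\to[0,1]$ be continuous. There is $z_1\in\overline{Q_{R/2}(z_0)}$ with $u(z_1)\geq u(z_0)$ and
\[
u(x,t)\leq u(z_1)+8R^{-2}(|x-x_1|+t_1-t)\quad\text{in }Q_{R/2}(z_1).
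\]
\end{lemma}

\begin{proof}
Take a maximum point of $u-4R^{-2}(|x-x_0|^2+t_0-t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osc1}]
Let $\eta$ be as in Lemma \ref{lem:me1} and fix $\tau\leq\frac18$ with $8\tau^2\leq\eta/2$. Set $T=1/32$ and $R^2=\lambda T/64$. We choose a small universal $\e_0$ in Case 1. The constants $\theta\leq\e_0$ and $\rho\leq R/2$ are then fixed in Case 2.

\smallskip
\noindent\textbf{Case 1: $A(1)\leq\e_0$.}

\emph{Step 1: going back in time.} In $\overline B_R\times[-T,0]$ consider
\[
\psi=1-3\theta+3\theta|x|^2/R^2+\theta(t+T)/T.
\]
Where $\psi\leq1$, and for small $\e_0$,
\[
A(\psi)\cM^+(D^2\psi)+\Lambda|D\psi|^2+\theta\leq C\e_0\theta+C\theta^2+\theta<\p_t\psi.
\]
Moreover $\psi>1$ on the lateral boundary for $t>-T$, and $\psi\leq1-\theta$ in $Q_\rho$. If $u<\psi$ at $t=-T$, then $u\leq1-\theta$ in $Q_\rho$ and we are done. So we may assume that $u(z_0)\geq1-3\theta\geq\frac78$ at a point $z_0=(x_0,-T)$ with $|x_0|\leq R$. Let $z_1$ be given by Lemma \ref{lem:peak}, and set $h=u(z_1)\geq\frac78$.

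\emph{Step 2: a ball of large values.} We claim that for some $r\in(0,R]$,
\begin{equation}\label{eq:ball}
u(\cdot,t_1)\geq\tfrac34\ \text{ in }B_r(x_1),\qquad\frac{2n\Lambda}\lambda A(\tfrac34)\log\frac1{r^2}\leq\frac18.
\end{equation}
If $A(\frac34)=0$, this follows from the continuity of $u$. Otherwise let $k=h-A(h)/2$ and $a=A(k)$. By admissibility, $0<A(h)/2\leq a\leq A(h)\leq\e_0$. For small $\e_0$, Lemma \ref{lem:peak} gives $u\leq h+Ca^2$ in $Q^a_{4a^2}(z_1)$. The interval $[k,h+Ca^2]$ has length between $a/2$ and $2a$, and $a\leq A\leq3a$ on it. Lemma \ref{lem:band}(ii) with $L=3\Lambda$ yields
\[
\frac{|\{u\leq k\}\cap Q^a_{2a^2}(z_1)|}{|Q^a_{2a^2}|}\leq8\tau^2+Ca^\varsigma\leq\eta,
\]
again for small $\e_0$. By Lemma \ref{lem:me1}, $u\geq k-a/4\geq\frac34$ in $Q^a_{a^2}(z_1)$. Since $A(\frac34)\leq a\leq\e_0$ and $a\log a\to0$ as $a\to0$, the claim holds with $r=a^2$ once $\e_0$ is small enough. This fixes $\e_0$.

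\emph{Step 3: going forward in time.} Let $s=t_1-r^2/\lambda$, so that $-2T\leq s\leq-T$. In $\overline B_{1/4}(x_1)\times[t_1,0]$ consider
\[
\varphi=\frac58-\frac{|x-x_1|^2}{\lambda(t-s)}-\frac{2n\Lambda}\lambda A(\tfrac34)\log\frac{t-s}{t_1-s}-(t-t_1).
\]
Since $A(\varphi)\leq A(\frac34)$, we have $\p_t\varphi\leq A(\varphi)\cM^-(D^2\varphi)+\lambda|D\varphi|^2-1$. So $\varphi$ is a strict sub-solution. It is negative on the lateral boundary, and also at $t=t_1$ outside $B_r(x_1)$. By \eqref{eq:ball} and comparison, $u\geq\varphi$.

In $Q_\rho$ we have $|x-x_1|\leq2R$ and $T/2\leq t-s\leq2T$. Each of the three terms subtracted from $\frac58$ is therefore at most $\frac18$. Hence $u\geq\frac14$ in $Q_\rho$.

\smallskip
\noindent\textbf{Case 2: $\e_0<A(1)\leq2$.}
Let $k=1-\e_0/4$, $a=A(k)\in[3\e_0/4,2]$ and $r=\sqrt a/4$. Then $Q^a_{2r}\subset Q_{3/4}$, $\theta r^2\leq a^2$, and $a\leq A\leq2a$ on $[k,1]$.

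If $|\{u<k\}\cap Q^a_r|\leq\eta|Q^a_r|$, Lemma \ref{lem:me1} gives $u\geq k-a/4\geq\frac14$ in $Q^a_{r/2}$. Otherwise, Lemma \ref{lem:band}(ii) in $Q^a_{2r}$ and our choice of $\tau$ give
\[
1-\sup_{Q^a_{2\tau r}}u+\theta/4\geq c.
\]
We take $\theta\leq\min(\e_0,c/2)$, and a universal $\rho\leq R/2$ with $Q_\rho\subset Q^a_{2\tau r}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osc2}]
The function $v(x,t)=u(\omega^{m/2}x,t)/\omega$ takes values in $[0,1]$. It satisfies the same inequalities as $u$, with the gradient terms multiplied by $\e=\omega^{1-m}\in[\omega,1]$. Let $\tau$ be as in Lemma \ref{lem:me2}. If $\inf_{Q_\tau}v<\frac18$, that lemma and Lemma \ref{lem:band}(ii), applied on $[\frac34,1]$, give
\[
c\omega^N\leq\Bigl(1-\sup_{Q_\tau}v\Bigr)^\varsigma.
\]
The claim follows after renaming $c$ and $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osc3}]
Let $\delta=2^{-\gamma}$ and suppose that $u(x',t')>\delta$ at a point of $P_{1/2}$. We follow the same three steps as in Case 1 above.

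\emph{Step 1.} For a large universal $C$, the function $\delta/2+64|x-x'|^2+C(t-t'+T)$ is a strict super-solution in $B_{1/8}(x')\times(t'-T,t']$. It exceeds $1$ on the lateral boundary. Fix a universal $T>0$ with $CT\leq\delta/2$ and $2T<1-2^{-\beta}$. By comparison there is $z_0=(x_0,t'-T)$ with $|x_0|\leq\frac58$ and $u(z_0)\geq\delta/2$. Let $z_1$ be given by Lemma \ref{lem:peak} with $R=\min(\frac18,\sqrt T)$.

\emph{Step 2.} For small $r$ we have $u\leq u(z_1)+Cr$ in $Q_{2r}(z_1)$. Since $|Du|^p\leq1+|Du|^2$, Lemma \ref{lem:band}(ii) applies on $[\delta/4,u(z_1)+Cr]$ with $a=1$, $K=\Lambda$ and a universal $L$. Let $\eta$ be as in Lemma \ref{lem:me3}. Choosing first $\tau$ and then $r$ small and universal, we obtain
\[
|E|\leq2^{-n-1}\eta|Q_r|,\qquad E:=\{u<\delta/4\}\cap Q_r(z_1).
\]
Fix a universal $\varrho\leq r/2$ with $\varrho^\beta\leq r^2/2$ and $\varrho^\gamma\leq\delta/4$. Let $G=B_{r/2}(x_1)\times(t_1-r^2/2,t_1]$. Then $P_\varrho(z)\subset Q_r(z_1)$ for $z\in G$, and by Fubini's theorem
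\[
\int_G|E\cap P_\varrho(z)|\,dz\leq|E||P_\varrho|\leq\eta|G||P_\varrho|.
\]
So $E$ has density at most $\eta$ in $P_\varrho(z_2)$ for some $z_2\in G$. After rescaling, Lemma \ref{lem:me3} gives $u(\cdot,t_2)\geq c$ in $B_{\varrho/2}(x_2)$. Here $|x_2|\leq\frac34$ and $-1<t_2\leq-T$.

\emph{Step 3.} Let $X(t)$ move smoothly along the segment from $x_2$ to $0$, with $X(t_2)=x_2$, $X(t)=0$ for $t\geq-T/2$, and $|X'|\leq4/T$. For $t_2\leq t\leq0$ set
\[
\varphi=\e\bigl(\varrho^2(1-t)/8-|x-X(t)|^2\bigr).
\]
Where $\varphi\geq0$ we have $|x-X(t)|<\varrho/2$, $|D\varphi|\leq\e$, and
\[
\p_t\varphi-\varphi^m\cM^-(D^2\varphi)-\lambda|D\varphi|^p\leq\Bigl(2n\Lambda\e^{1+m}-\frac{\e\varrho^2}8\Bigr)+\Bigl(\frac4T|D\varphi|-\lambda|D\varphi|^p\Bigr).
\]
Since $m>0$ and $p<1$, this is negative for a small universal $\e$. We may also assume that $\varphi<u$ at $t=t_2$. By comparison, $u\geq\e\varrho^2/16$ in $B_{\varrho/4}\times(-T/2,0]$.
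\end{proof}

\section{Counterexamples}\label{sec:ex}

We prove Theorem \ref{thm:ex}. It suffices to take $n=2$, since the remaining variables can be added as dummy variables. Our solutions are radial and have a hole that closes at $t=0$, like the focusing solutions of Aronson and Graveleau \cite{AG}. Here there are two length scales: the radius $\rho$ of the hole, and a radius $R\gg\rho$ beyond which the hole is not felt.

\subsection{The profile}

Let $r=|x|$ and fix a small $\nu\in(0,\frac14)$. Let $g:(0,r_1]\to(0,\nu]$ and $\omega:(0,r_1]\to(0,\frac34]$ be smooth functions, chosen later, such that
\begin{equation}\label{eq:g}
r\omega'=g\omega,\qquad0\leq rg'\leq\nu g,\qquad g(0^+)=0.
\end{equation}
In particular $\omega(r)\geq cr^\nu$ for some $c>0$. So for $t<0$ close to $0$ we can define $\rho(t),R(t)>0$ by
\[
\rho'=-\Bigl(\frac{\nu\omega(\rho)}\rho\Bigr)^{p-1},\qquad\rho(0^-)=0,\qquad\rho=R\,g(R)^{2/\nu}.
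\]
Then $R(0^-)=0$, $2\rho\leq R$, and $|R'|/R\leq|\rho'|/\rho$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<r\leq r_0$ and $-r_0^2\leq t<0$ set
\[
U:=\omega(r)\bigl(1-\chi(r/R)Z\bigr),\qquad Z:=(\rho/r)^\nu,\qquad u:=U_+,
\]
and let $u(0,t)=0$. Then $\{u>0\}=\{r>\rho\}$, and $u=\omega(r)$ for $r\geq2R$.

Let $J=rU_r$. We claim that, if $r_0$ is small, then for $\rho\leq r\leq r_0$
\begin{equation}\label{eq:J}
0<J\leq\omega,\qquad|rJ_r|\leq2\nu J,\qquad|U_t|\leq J\frac{|\rho'|}\rho\mathbf 1_{\{r\leq2R\}}.
\end{equation}
For $r\leq R$ this follows from $0<Z\leq1$ and the identities
\[
J=\omega\bigl(g+(\nu-g)Z\bigr),\quad rJ_r=gJ+\omega\bigl(rg'(1-Z)-\nu(\nu-g)Z\bigr),\quad U_t=\nu\omega Z\frac{|\rho'|}\rho.
\]
They also give $J>0$ and $|rJ_r|\leq2\nu J$ for $\rho/2\leq r\leq\rho$. For $r\geq R$ we have $Z\leq g(R)^2\leq g(r)^2$. Hence
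\[
J=\omega(g+O(g^2)),\qquad rJ_r=\omega(rg'+O(g^2)),\qquad U_t=O(\omega g^2|\rho'|/\rho),
\]
and $U_t=0$ for $r\geq2R$. The claim follows since $g(0^+)=0$.

\subsection{The coefficients}

For $\xi=r/\rho\in[\frac12,2]$, the equation for $\rho$ gives
\[
\frac{U_t}{U_r^p}=\Bigl(\frac{\omega(\rho)}{\omega(r)}\Bigr)^{p-1}\xi^{p-\nu}\Bigl(\frac\nu{g+(\nu-g)\xi^{-\nu}}\Bigr)^p=1+O(|\xi-1|),
\]
with an absolute implicit constant. Thus the smooth function
\[
b:=1+\chi(|\xi-1|/\nu)\bigl(U_t/U_r^p-1\bigr)
\]
satisfies $b=1+O(\nu)$, and $U_t=bU_r^p$ in the layer $|\xi-1|\leq\nu$. Define
\[
H:=\frac{r^2(U_t-bU_r^p)}{A(U)J}\ \text{ for }r>\rho,\qquad H:=0\ \text{ for }r\leq\rho.
\]
For $r\geq(1-\nu)\rho$, let $\ba$ be the matrix with eigenvalue $1$ in the radial direction and $1-rJ_r/J+H$ in the tangential direction. We interpolate it smoothly with the identity in $\rho/2\leq r\leq(1-\nu)\rho$, and set $\ba=I$ for $r\leq\rho/2$. For $r\geq(1-\nu)\rho$ we have $\ba:D^2U=HJ/r^2$, because $r^2U_{rr}=rJ_r-J$. Therefore
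\begin{equation}\label{eq:U}
U_t=A(U_+)\,\ba:D^2U+b|DU|^p\qquad\text{for }(1-\nu)\rho\leq r\leq r_0.
\end{equation}

Suppose for the moment that $|H|\leq\nu$. If $\nu$ was fixed small enough, then $b$ and the eigenvalues of $\ba$ lie in $[\lambda,\Lambda]$. So $u$ satisfies \eqref{eq:super}--\eqref{eq:sub} classically away from $\{r=\rho\}$. On $\{r=\rho\}$ no test function touches $u$ from above. If $\varphi$ touches $u$ from below there, over a full neighborhood, then $(D\varphi,\p_t\varphi)=\sigma(DU,U_t)$ for some $\sigma\in[0,1]$. As $p\geq1$,
\[
\p_t\varphi=\sigma b|DU|^p\geq\lambda|D\varphi|^p.
\]
Since $A(0)=0$, this shows that $u$ is a viscosity solution. By \eqref{eq:U} it is also a classical free boundary solution in the sense of \cite{CLS} for $t<0$.

It remains to achieve $|H|\leq\nu$. Where $H\neq0$ we have $r\geq(1+\nu)\rho$, so $c_\nu\omega\leq U\leq\omega$ with $c_\nu=1-(1+\nu)^{-\nu}$. By \eqref{eq:J} and the definitions of $\rho$ and $R$, at those points
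\begin{equation}\label{eq:H}
|H|\leq C\frac{\omega(r)^{p-1}}{A(U)}\Bigl(R^{2-p}g(R)^{-2p/\nu}\mathbf 1_{\{r\leq2R\}}+r^{2-p}\Bigr).
\end{equation}
We now choose $\omega$ so that the right-hand side tends to zero uniformly as $r_0\to0$.

\subsection{The case $1\leq p<2$}

Take $\omega=\frac12\exp(r^\mu)$ and $g=\mu r^\mu$, where $0<\mu\leq\nu$ and $2p\mu/\nu<2-p$. Then \eqref{eq:g} holds for small $r_1$. In \eqref{eq:H}, $A(U)$ is bounded below by a positive constant and the bracket tends to zero. Since $u=\omega\geq\frac12$ at $r=2R(t)$, the first assertion of Theorem \ref{thm:ex}(a) follows.

\subsection{The case $p=2$}

The function $F(s):=\sup_{0<\sigma\leq s}\sigma/A(\sigma)$ tends to zero with $s$. By \eqref{eq:H},
\[
|H|\leq Cc_\nu^{-1}\bigl(F(\omega(2R))\,g(R)^{-4/\nu}+F(\omega(r_0))\bigr).
\]
If $A(s)=s^m$ with $m<1$, we take $\omega=|\log r|^{-\kappa'}$ and $g=\kappa'/|\log r|$, with $\kappa'(1-m)>4/\nu$.

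For general $A$, write $y=|\log r|$. For $y\geq2$, choose a smooth non-increasing function $f(y)\geq\max(1/y,F(2/y)^{\nu/8})$ that tends to zero. Let $g$ solve $dg/dy=\nu(f-g)$, with $g=f$ at $y=2$. Then $g\geq f$, $-\nu g\leq dg/dy\leq0$, and $g\to0$. For a small $r_1$, define $\omega$ by $r\omega'=g\omega$ and $\omega(r_1)=1/|\log r_1|$. Then \eqref{eq:g} holds, and $g\geq1/y$ gives $\omega(r)\leq1/|\log r|$. Hence $\omega(2R)\leq2/|\log R|$ and $F(\omega(2R))\leq g(R)^{8/\nu}$.

With either choice, $H\to0$ uniformly as $r_0\to0$. Moreover $u\leq\omega(r)$ and $\omega(0^+)=0$, so $u$ extends continuously to $t=0$ with $u(x,0)=\omega(|x|)$. Since $r\omega'/\omega\to0$, we have $r^{-\alpha}\omega(r)\to\infty$ for all $\alpha>0$. This proves Theorem \ref{thm:ex}(b).

\subsection{Approximation by positive solutions}

Let $1\leq p<2$ and $A(s)=s_+^m$ with $m\geq1$. Fix $t_1<0$ and let $\Omega=B_{r_0}\times(-r_0^2,t_1]$. In this subsection constants may depend on $u$ and $t_1$. The coefficients $\ba$ and $b$ are smooth in $\overline\Omega$. We write
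\[
\mathcal Lv:=\p_tv-A(v)\,\ba:D^2v-b|Dv|^p.
\]

There is $\delta>0$ such that $U<-\delta$ for $r\leq(1-\nu)\rho$. Let $\zeta$ be smooth, with $0\leq\zeta'\leq1$, $\zeta(s)=s$ for $s\geq0$, and $\zeta$ constant for $s\leq-\delta$. Then $W:=\zeta(U)$ is smooth in $\overline\Omega$ and $W_+=u$. By \eqref{eq:U} and $(\zeta')^p\leq\zeta'$, we have $\mathcal LW\geq0$, with equality where $W>0$. For small $\e>0$ set
\[
W^\pm:=W\pm\e e^{N(t+1)},\qquad N:=1+m\sup_\Omega|\ba:D^2W|.
\]
Since $A$ is $m$-Lipschitz on $(-\infty,1]$, we get $\mathcal LW^+\geq\e$ in $\Omega$, and $\mathcal LW^-\leq-\e$ where $W^-\geq0$.

Next we round off the positive part of $W^+$. For $\vartheta\in(0,\e)$ and $h>0$, let $\Psi:\R\to(h,\infty)$ solve
\[
\Psi'=1-(h/\Psi)^\vartheta,\qquad\Psi(0)=2h.
\]
Then $0<\Psi'<1$ and $0<\Psi\Psi''\leq\vartheta\Psi'$. We have $\Psi(s)=h\Psi_1(s/h)$, where $\Psi_1$ is bounded on $(-\infty,0]$ and $\Psi_1'\to1$ at $+\infty$. So for small $h$ we have $h\leq\vartheta$ and $|\Psi(s)-s_+|\leq\vartheta$ on the range of $W^+$. Let $\bar u=\Psi(W^+)$. Using $A(\Psi)\leq\Psi$, $(\Psi')^p\leq\Psi'$ and the Lipschitz bound on $A$, we find
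\[
\mathcal L\bar u\geq\Psi'(W^+)\,(\mathcal LW^+-C\vartheta)>0,
\]
provided $\vartheta$ is small compared with $\e$.

Let $v\in C(\overline\Omega)\cap C^{2,1}(\Omega)$ solve $\mathcal Lv=0$, with $v=\bar u-h/2$ on the parabolic boundary. To see that it exists, modify $A$ smoothly outside $[h/2,1]$ so that it lies between two positive constants. The equation is then uniformly parabolic, and it can be written in divergence form with a locally Lipschitz lower order term of at most quadratic growth. Hence \cite[Chapter V, \S6]{LSU} applies. The maximum principle gives $h/2\leq v\leq1$, so the modification plays no role.

On the parabolic boundary $W^-<v<\bar u$. By comparison the same holds in $\Omega$. Since $v>0$, we conclude that $|v-u|\leq C\e$. This completes the proof of Theorem \ref{thm:ex}. \qed

\section{Proof of the main theorem}\label{sec:pf}

By Remark \ref{rem:scaling}, in each positive case it suffices to estimate $\osc_{Q_r}u$.

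\subsection{Proof of Theorem \ref{thm:lip}}

Replace $A$ by $A/\Lambda$ and $\Lambda$ by $\Lambda^2$, and extend $A$ by constants outside $[0,1]$. Then $A$ is admissible and $A\leq1$. With $\theta,\rho$ from Lemma \ref{lem:osc1}, set
\[
\omega_j=(1-\theta)^j,\qquad r_j=\frac\theta\Lambda\Bigl(\frac\rho2\Bigr)^j,\qquad Q^{(j)}=Q^{\omega_j}_{r_j}\supset Q_{r_j}.
\]
Suppose that $u(Q^{(j)})$ lies in an interval $[\mu_j,\mu_j+\omega_j]\subset[0,1]$, as it does for $j=0$. Let $a_j=A(\mu_j+\omega_j)$. The function $(u(r_jx,r_j^2t/\omega_j)-\mu_j)/\omega_j$ belongs to $\cS(A_j,2,\theta)$, where $A_j(s)=A(\mu_j+\omega_js)/\omega_j$ is admissible. Here we used $Kr_j^2/\omega_j^2\leq\theta$.

If $a_j\leq2\omega_j$, Lemma \ref{lem:osc1} gives $\osc_{Q^{(j+1)}}u\leq\omega_{j+1}$, and we continue. If $a_j>2\omega_j$, we stop. In that case $a_j/2\leq A(u)\leq a_j$ in $Q^{a_j}_{r_j}\subset Q^{(j)}$. We rescale this cylinder to $Q_1$ and apply \eqref{eq:ks} to $(u-\mu_j)/\omega_j$, with $B=\Lambda$. As $a_j\leq1$, we obtain
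\[
\osc_{Q_r}u\leq C\omega_j(r/r_j)^{\alpha_0}\quad\text{for }r\leq r_j.
\]
Whether or not the iteration stops, $\osc_{Q_r}u\leq Cr^\alpha$ for all $r\leq1$ and a universal $\alpha>0$. \qed

\subsection{The case $p<1$}\label{sec:sub}

Apply Lemma \ref{lem:osc3} to $u_j=2^{j\gamma}u(2^{-j}x,2^{-j\beta}t)$ for $j=0,1,\dots$, until its first alternative fails at some index $j_0\leq\infty$. For $j\leq j_0$ we have $0\leq u\leq2^{-j\gamma}$ in $P_{2^{-j}}\supset Q_{2^{-j}}$. If $j_0<\infty$, then $\theta\leq u_{j_0}\leq1$ in $Q_\rho$, so \eqref{eq:ks} applies to $u_{j_0}$ there. As $\beta<2$, this gives
\[
\osc_{Q_r}u\leq C2^{-j_0\gamma}(2^{j_0}r)^{\alpha_0}\quad\text{for }r\leq2^{-j_0}.
\]
Hence $\osc_{Q_r}u\leq Cr^{\min(\gamma,\alpha_0)}$ for all $r\leq1$.

\subsection{The logarithmic modulus}\label{sec:log}

Let $p=2$ and $m<1$. With the constants of Lemma \ref{lem:osc2}, set
\[
\omega_0=r_0=1,\qquad\omega_{j+1}=\omega_j(1-c\omega_j^N),\qquad r_{j+1}=\tau\omega_jr_j.
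\]
Since $\omega_{j+1}^{-N}\geq\omega_j^{-N}+Nc$, we have $2^{-j}\leq\omega_j\leq C(j+1)^{-1/N}$. The lower bound gives $|\log r_{j+1}|\leq C(j+1)^2$. Therefore
\begin{equation}\label{eq:log}
\omega_j\leq C|\log r_{j+1}|^{-\kappa},\qquad\kappa:=1/(2N).
\end{equation}
Apply Lemma \ref{lem:osc2} to $u(r_jx,r_j^2t)$ until its first alternative fails at some index $j_0\leq\infty$. Then $u\leq\omega_j$ in $Q_{r_j}$ for $j\leq j_0$. Put $\bar r=r_{j_0+1}$, or $\bar r=0$ if $j_0=\infty$. By \eqref{eq:log},
\[
\osc_{Q_r}u\leq C|\log r|^{-\kappa}\quad\text{for }\bar r^4<r\leq\tfrac12.
\]
If $j_0<\infty$, then $\omega_{j_0}/8\leq u\leq\omega_{j_0}$ in $Q_{\bar r}$. This cylinder contains $Q^a_{\bar r^2}$ for $a=\omega_{j_0}^m$, and $\omega_{j_0}\leq a\leq1$. So \eqref{eq:ks} gives $\osc_{Q_r}u\leq C(r/\bar r^2)^{\alpha_0}\leq Cr^{\alpha_0/2}$ for $r\leq\bar r^4$. The logarithmic bound thus holds for all $r\leq\frac12$.

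\subsection{Positive solutions}\label{sec:pos}

Let $m<1$, $1\leq p\leq2$ and $u>0$. The classical change to the pressure variable $w=u^m$ is smooth on the range of $u$. It gives
\[
w\cM^-(D^2w)+\lambda(\tfrac1m-1)|Dw|^2\leq\p_tw\leq w\cM^+(D^2w)+C(1+|Dw|^2).
\]
This is the structure of \cite{CLS} with a bounded source. By Theorem \ref{thm:lip}, $w$ satisfies a universal H\"older estimate, and so does $u=w^{1/m}$.

\subsection{One space dimension}\label{sec:1d}

Let $n=1$, and let either $1\leq p<2$, or $p=2$ and $m<1$. We use the method of Ishii and Lions \cite{IL}. Let $\alpha\in(0,\frac12]$ and $L\geq1000/\alpha$ be constants chosen below. For $|x_0|\leq\frac12$, $-\frac12\leq t_0<0$ and $\e>0$, consider
\[
\Phi=u(x,t)-u(y,t)-L|x-y|^\alpha-64(x-x_0)^2-64(t-t_0)^2-\e/|t|
\]
on $[-\frac78,\frac78]^2\times[-\frac78,0)$. Suppose that $\sup\Phi>0$. The supremum is attained at an interior point, where $|x-x_0|$, $|t-t_0|$ and $s:=|x-y|$ are less than $\frac18$. There $0<\psi:=Ls^\alpha<u(x,t)\leq1$, and $\alpha\psi/s\geq1000$.

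By \cite[Theorem 8.3]{CIL} there are a limiting superjet $(\sigma_1,q_1,X)$ of $u$ at $(x,t)$ and a limiting subjet $(\sigma_2,q_2,Y)$ at $(y,t)$ with
\[
\sigma_1-\sigma_2\geq-16,\qquad|q_1|\leq\frac{\alpha\psi}s+16,\qquad\max(X,-Y)\leq-\alpha(1-\alpha)\frac\psi{s^2}+129\leq-\frac{\alpha\psi}{4s^2}.
\]
Since $Y\geq0$, \eqref{eq:super} gives $\sigma_2\geq0$. Then \eqref{eq:sub} and $u(x,t)>\psi$ give $\alpha\psi^{1+m}s^{-2}\leq C(\alpha\psi/s)^p$. That is,
\[
1\leq C\alpha^{p-1}\psi^{p-1-m}s^{2-p},
\]
with $C$ independent of $\alpha$ and $L$. If $p=2$ and $m<1$, the right-hand side is at most $C\alpha$, and we take $\alpha$ small. If $1\leq p<2$, we take $\alpha\leq(2-p)/m$. The right-hand side is then at most $CL^{-m}$, and we take $L$ large. In both cases we reach a contradiction.

Letting $\e\to0$, we get $|u(x,t)-u(y,t)|\leq L|x-y|^\alpha$ for $|x|,|y|\leq\frac12$ and $t\geq-\frac12$. For $r\leq\frac14$, compare $u$ in $[-\sqrt r,\sqrt r]\times[-r^2,0]$ with the barriers
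\[
u(0,-r^2)\pm\bigl(2Lr^{\alpha/2}+x^2/r+C(t+r^2)/r\bigr).
\]
They are strict for a large universal $C$, because $p\leq2$. We conclude that $\osc_{Q_r}u\leq Cr^{\alpha/2}$.

\subsection{Proof of Theorem \ref{thm:main}}

For $p>2$ we apply \cite[Theorem 1.2]{CS} to $-u$. It gives an interior H\"older estimate, depending only on $n,p,\lambda,\Lambda$, for continuous $u:Q_1\to[0,1]$ that satisfy
\[
\cM^-_{0,\Lambda}(D^2u)+\lambda|Du|^p\leq\p_tu\leq\cM^+_{0,\Lambda}(D^2u)+\Lambda|Du|^p
\]
in the viscosity sense. Every $u\in\cS_{m,p}$ satisfies these inequalities.

The case $p<1$ is Section \ref{sec:sub}, and the case $p=2$, $m\geq1$ follows from Theorem \ref{thm:lip}. Sections \ref{sec:1d} and \ref{sec:pos} cover the remaining positive statements for $n=1$ and in (b). Section \ref{sec:log} proves the estimate in (c).

Now let $n\geq2$. If $p=2$ and $m<1$, we rescale the solution in Theorem \ref{thm:ex}(b) to $Q_1$. It shows that the H\"older estimate fails, and that (c) is optimal up to the value of $\kappa$.

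If $1\leq p<2$, take $u$ from Theorem \ref{thm:ex}(a) and consider
\[
u(r_0x/2,\,t_1+r_0^2t/4),\qquad-r_0^2/2<t_1<0.
\]
These functions belong to $\cS_{m,p}$, with ellipticity constants independent of $t_1$. They vanish at the origin, and they are at least $\frac12$ at points that approach the origin as $t_1\to0^-$. So they have no common modulus of continuity. If $m\geq1$, the same is true of their positive approximations. This proves (d) and the necessity in (a) and (b). \qed

\section{Conclusion and further directions}\label{sec:fin}

The equation of \cite{CLS} lies on the boundary of the range in Theorem \ref{thm:main}(a). For $n\geq2$, the H\"older estimate persists if $m$ or $p$ is increased, and it is lost if either one is slightly decreased. The regime $p=2$, $m<1$ resembles the one-phase Stefan problem, for which Caffarelli and Friedman \cite{CF79} proved a logarithmic modulus of continuity.

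Theorems \ref{thm:lip} and \ref{thm:ex}(b) also settle the case $p=2$, $n\geq2$ for every concave non-decreasing $A$ with $A(0)=0$: the H\"older estimate holds if and only if $A$ is Lipschitz. Monotonicity cannot be dropped from Theorem \ref{thm:lip}. In $\R^3$, the functions $u=1-(1-\rho/|x|)_+^3$ are classical stationary solutions of $\p_tu=(1-u)\Delta u+\frac23|Du|^2$, and they are not equicontinuous as $\rho\to0$. In the variable $1-u$, this is an equation of the type studied in \cite{BDU}.

We leave two questions open. We have not found the best values of $\alpha$ and $\kappa$. Also, our counterexamples need $\lambda<\Lambda$, so they do not decide the negative cases for the constant coefficient equation $\p_tu=u^m\Delta u+|Du|^p$.

\begin{thebibliography}{99}

\bibitem{AG} D.~G. Aronson and J. Graveleau. A selfsimilar solution to the focusing problem for the porous medium equation. \emph{European J. Appl. Math.}, 4:65--81, 1993.

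\bibitem{AJ} V. Arya and V. Julin. Harnack inequality for degenerate fully nonlinear parabolic equations. arXiv:2506.10608, 2025.

\bibitem{BM} Ph. B\'enilan and M. Maliki. Approximation de la solution de viscosit\'e d'un probl\`eme d'Hamilton-Jacobi. \emph{Rev. Mat. Univ. Complut. Madrid}, 9(2), 1996.

\bibitem{BDU} M. Bertsch, R. Dal Passo, and M. Ughi. Discontinuous ``viscosity'' solutions of a degenerate parabolic equation. \emph{Trans. Amer. Math. Soc.}, 320:779--798, 1990.

\bibitem{BV} C. Br\"andle and J.~L. V\'azquez. Viscosity solutions for quasilinear degenerate parabolic equations of porous medium type. \emph{Indiana Univ. Math. J.}, 54:817--860, 2005.

\bibitem{CF79} L. Caffarelli and A. Friedman. Continuity of the temperature in the Stefan problem. \emph{Indiana Univ. Math. J.}, 28:53--70, 1979.

\bibitem{CF80} L. Caffarelli and A. Friedman. Regularity of the free boundary of a gas flow in an $n$-dimensional porous medium. \emph{Indiana Univ. Math. J.}, 29:361--391, 1980.

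\bibitem{CV} L. Caffarelli and J.~L. V\'azquez. Viscosity solutions for the porous medium equation. In \emph{Differential equations: La Pietra 1996}, Proc. Sympos. Pure Math. 65, pages 13--26. Amer. Math. Soc., 1999.

\bibitem{CC} P. Cannarsa and P. Cardaliaguet. H\"older estimates in space-time for viscosity solutions of Hamilton-Jacobi equations. \emph{Comm. Pure Appl. Math.}, 63:590--629, 2010.

\bibitem{CS} P. Cardaliaguet and L. Silvestre. H\"older continuity to Hamilton-Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side. \emph{Comm. Partial Differential Equations}, 37:1668--1688, 2012. arXiv:1110.3900.

\bibitem{CLS} H.~A. Chang-Lara and M.~S. Santos. H\"older regularity for non-variational porous media type equations. arXiv:2108.00464, 2021.

\bibitem{CIL} M.~G. Crandall, H. Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

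\bibitem{DiB} E. DiBenedetto. \emph{Degenerate parabolic equations}. Springer, 1993.

\bibitem{IS} C. Imbert and L. Silvestre. An introduction to fully nonlinear parabolic equations. In \emph{An introduction to the K\"ahler-Ricci flow}, Lecture Notes in Math. 2086, pages 7--88. Springer, 2013.

\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations}, 83:26--78, 1990.

\bibitem{KS} N.~V. Krylov and M.~V. Safonov. A property of the solutions of parabolic equations with measurable coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 44:161--175, 1980.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. \emph{Linear and quasilinear equations of parabolic type}. Amer. Math. Soc., 1968.

\bibitem{Moo} C. Mooney. Harnack inequality for degenerate and singular elliptic equations with unbounded drift. \emph{J. Differential Equations}, 258:1577--1591, 2015.

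\bibitem{Wan} L. Wang. On the regularity theory of fully nonlinear parabolic equations. I. \emph{Comm. Pure Appl. Math.}, 45:27--76, 1992.

\bibitem{Yun} H. Yun. Regularity theory for fully nonlinear equations of porous medium-type. arXiv:2407.20022, 2024.

\end{thebibliography}

\end{document}
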